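\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,mathrsfs}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathsf 1}
\newcommand{\F}{\mathfrak F}
\newcommand{\St}{\mathscr S}
\newcommand{\Co}{\mathscr C}
\newcommand{\Tex}{T_{\rm ext}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{The contact process on adaptive scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We study the contact process on scale-free networks that react to the infection. A vertex with an infected neighbour resamples its edges at a rate proportional to the power $\eta\ge0$ of its expected degree. For the factor and preferential attachment kernels we determine the phase diagram in $\eta$ and the power-law exponent $\tau$, apart from its boundary lines. This settles an open problem of Fernley, M\"orters and Ortgiese. One of the three phases is absent from non-adaptive networks. In it, small outbreaks die out when the infection rate is small, yet a sublinear number of infected vertices starts an exponentially long epidemic at every infection rate. For the preferential attachment kernel on $N$ vertices the critical number is $N^{(\tau-2)/(\tau-1)+o(1)}$.}
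\end{quote}

\medskip
\noindent\emph{MSc Classification:} Primary 05C82; Secondary 82C22.

\section{Introduction}

Whether an infection can persist in a population depends on how contacts are distributed and on how they change. In the contact process, an infected vertex recovers at rate one and infects each neighbour at rate $\lambda>0$. On static scale-free graphs it survives for a very long time at every $\lambda$, because vertices of high degree act as reservoirs \cite{BBCS,CD}.

Jacob, Linker and M\"orters have investigated how far this picture changes when the network evolves. They let vertices \cite{JM,JLM19,JLM24} or edges \cite{JLM22} update at rates depending on the expected degrees, and found phase diagrams interpolating between the static and the mean-field model. In all these works the network ignores the infection. The graph is then stationary, and the process is monotone and self-dual. In particular, the probability that one vertex starts a long epidemic is the density of the endemic state. However fast the network moves, there is no epidemic threshold for these models when the power-law exponent satisfies $\tau<3$.

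People do react to infections, and networks that do so are called \emph{adaptive}. Simulations and moment closures predict that on such networks the fate of an epidemic depends on its initial size \cite{GDB,ZR}. Rigorous work has mostly treated infections that cannot return to a vertex \cite{BB,DY}, or special graphs such as cycles and stars \cite{CSW}. Fernley, M\"orters and Ortgiese \cite{FMO} introduced an adaptive form of vertex updating, in which a vertex updates only while it has an infected neighbour. Stationarity, monotonicity and duality are all lost. They proved a phase transition on Erd\H{o}s--R\'enyi graphs and posed upper bounds in the scale-free case as an open problem.

In this paper we solve that problem and find the phase diagram. We combine the adaptive rule of \cite{FMO} with the two principal kernels of \cite{JLM22} and with update rates proportional to the power $\eta\ge0$ of the expected degree. Theorem~\ref{main} identifies three phases:
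\begin{itemize}
\item \emph{extinction}: for small $\lambda$ the infection dies out quickly, even from full occupancy;
\item \emph{invasion}: for every $\lambda$ a single vertex can start an exponentially long epidemic;
\item \emph{nucleation}: for small $\lambda$ small outbreaks die out, but for every $\lambda$ a sublinear number of infected vertices suffices for an exponentially long epidemic.
\end{itemize}

The third phase arises as follows. A healthy vertex of high degree that finds itself next to the infection moves away, and then stays where it is safe. Transmission from weak to strong vertices is thereby damped. This can create a threshold even for $\tau<3$, and for every $\tau>2$ if $\eta$ is large. The protection fails once the infected set is so large that every new neighbourhood of a strong vertex meets it. That vertex then updates incessantly and sees the mean-field model. The largest degree is of order $N^{1/(\tau-1)}$, so this first happens with about $N^{(\tau-2)/(\tau-1)}$ infected vertices. The failure then spreads to weaker and weaker vertices. A sublinear critical seed size is also known for bootstrap percolation on power-law graphs \cite{AF}. There it comes from a threshold built into the infection rule, whereas here the network produces it.

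\section{Main results}

Fix $\beta,\varkappa>0$, $\eta\ge0$ and $\tau>2$, and put $\gamma=1/(\tau-1)$. The vertex $x\in\{1,\dots,N\}$ has \emph{weight} $k_x=(N/x)^\gamma$ and \emph{update rate} $\kappa_x=\varkappa k_x^\eta$. The connection probabilities are
\[
p_{xy}=1\wedge\frac\beta N\,(k_x\vee k_y)\,(k_x\wedge k_y)^{\chi}\qquad(x\ne y),
\]
where $\chi=1$ gives the \emph{factor kernel} and $\chi=\tau-2$ the \emph{preferential attachment kernel}. We set $p_{xx}=0$. Comparison with integrals shows that, for $1\le k\le N^\gamma$,
\begin{equation}\label{sums}
\sum_{y\colon k_y\ge k}k_y^s\le CNk^{s+1-\tau}\ \text{ if }s<\tau-1,\qquad
\sum_{y\colon k_y\le k}k_y^s\le CNk^{s+1-\tau}\ \text{ if }s>\tau-1.
\end{equation}
In particular $d_x:=\sum_yp_{xy}\le Ck_x$.

Initially each edge $\{x,y\}$ is present independently with probability $p_{xy}$. Let $I_t$ be the set of infected vertices, and call a vertex \emph{alert} if it has an infected neighbour. The process evolves by three rules.
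\begin{itemize}
\item Each infected vertex recovers at rate one.
\item Each infected vertex infects each healthy neighbour at rate $\lambda$.
\item Each alert vertex $x$ \emph{updates} at rate $\kappa_x$. It deletes its edges and connects to each $y$ independently with probability $p_{xy}$.
\end{itemize}
Under $\P_n$ the set $I_0$ consists of $n$ uniformly chosen vertices, independent of the graph. We write $\Tex$ for the first time at which $I_t$ is empty. The phase boundaries are given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ccc}
 && 0\le\eta<\frac12 & \frac12\le\eta\le1 & \eta>1\\ \hline
\text{factor kernel} & \tau_{\rm inv} & 4-2\eta & 3 & 4-\eta\\
 & \tau_{\rm per} & 4-2\eta & 3 & 3\\ \hline
\text{preferential attachment kernel} & \tau_{\rm inv} & \infty & 3-\eta & 3-\eta\\
 & \tau_{\rm per} & \infty & 3 & 3
\end{array}
\]

\begin{theorem}\label{main}\
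\begin{itemize}
\item[(a)] \textbf{Extinction.} Let $\tau>\tau_{\rm per}$. There are $\lambda_0,C>0$ such that, for $\lambda<\lambda_0$ and all $n\le N$, the total number of infections and $\Tex$ have expectation at most $Cn$ under $\P_n$.
\smallskip
\item[(b)] \textbf{Invasion.} Let $\tau<\tau_{\rm inv}$. For every $\lambda>0$ there is $\eps>0$ such that
\[
\liminf_{N\to\infty}\P_1(\Tex\ge e^{\eps N})>0\qquad\text{and}\qquad\lim_{N\to\infty}\P_N(\Tex\ge e^{\eps N})=1 .
\]
\item[(c)] \textbf{Nucleation.} Let $\tau_{\rm inv}<\tau<\tau_{\rm per}$ and $n=\lceil N^\alpha\rceil$. Put
\[
\alpha_+=\frac{\tau-2}{\tau-1},\qquad
\alpha_-=\begin{cases}\alpha_+&\text{for preferential attachment,}\\[2pt]
\alpha_+\wedge\dfrac{(\tau-2)(\eta-1)}{\eta+2-\tau}&\text{for the factor kernel.}\end{cases}
\]
\begin{itemize}
\item[(i)] There is $\lambda_0>0$ such that, for $\lambda<\lambda_0$ and $0\le\alpha<\alpha_-$, the total number of infections and $\Tex$ are at most $N^{\alpha_+}$ with high probability. For $n=1$ both are tight.
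\item[(ii)] For every $\lambda>0$ and $\alpha_+<\alpha\le1$ there is $\eps>0$ such that $\P_n(\Tex\ge e^{\eps N})\to1$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
The case $\eta=0$ is the rule of \cite{FMO}. For the factor kernel there is then an epidemic threshold if $\tau>4$ and none if $\tau<4$. For the preferential attachment kernel there is none for any $\tau$.
\end{remark}

\begin{remark}
The line $\tau_{\rm per}$ is the phase boundary of the non-adaptive model in \cite{JLM19}. Thus the network needs to update only near the infection to obtain the whole extinction phase, and adaptivity does not enlarge this phase. Its benefit is the gap between $\tau_{\rm inv}$ and $\tau_{\rm per}$.
\end{remark}

\begin{remark}
We have $\alpha_-=\alpha_+$ except for the factor kernel with $\tau<2+1/\eta$, where we do not identify the critical exponent. We also leave open the boundary lines, the case $\eta<0$ and the metastable exponents. The bound in (a) is linear in $N$, not polylogarithmic as in the definition of fast extinction in \cite{JLM22}.
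\end{remark}

The \emph{lower bounds} use stars and connectors, as in \cite{JLM19,JLM22}. Since the graph is not stationary, our strategies rely only on edges that have just been resampled or have never been next to the infection. Theorem~\ref{direct} adapts direct spreading between stars to this constraint. Theorem~\ref{collective} describes a new strategy, in which the infected connectors collectively keep the stars alert. Theorem~\ref{ladder} starts this strategy from one vertex by passing through ever larger weights, in the manner of the short paths in \cite{NR}.

The \emph{upper bounds} reveal an edge only when it carries an infection. This idea comes from the wait-and-see process of \cite{JM,JLM19}. The coupling and the supermartingale used there depend on an autonomous network. We replace them by a likelihood comparison and by linear inequalities for expected occupation times. These give Theorem~\ref{upper} and, when the damping is taken into account, Theorem~\ref{damped}.

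Part (a) of Theorem~\ref{main} follows from Theorem~\ref{upper}, part (c)(i) from Theorem~\ref{damped}, and part (c)(ii) from Theorem~\ref{collective}. Part (b) follows from Theorem~\ref{direct}, except for the preferential attachment kernel with $\eta\ge\frac12$, where it follows from Theorems~\ref{collective} and~\ref{ladder}. Section~3 contains the lower bounds and Section~4 the upper bounds.

\section{Lower bounds}

In this section $\lambda>0$ is arbitrary. Constants $c,C$ may depend on $\lambda$, on the model parameters and on $\eps$. They never depend on $N$, and they depend on a scale $k$ only where we say so.

\subsection{Graphical representation and lower bounds framework}

We use the following independent objects:
\begin{enumerate}
\item for each $x$, Poisson processes of \emph{rings}, of rate $\kappa_x$, and of \emph{recovery marks}, of rate one;
\item for each ring of $x$, a \emph{sample}, which contains each $y$ independently with probability $p_{xy}$;
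\item for each ordered pair $(x,y)$, a Poisson process of \emph{arrows} from $x$ to $y$, of rate $\lambda$.
\end{enumerate}
At a ring, $x$ updates if and only if it is alert, and the sample then becomes its neighbourhood. An arrow infects $y$ if $x$ is infected and the edge is present. Whatever else happens, an edge lasts at least until the next ring of one of its endpoints, and a vertex stays infected until its next recovery mark.

The vertices $y>N/2$ are the \emph{connectors}. Their update rates are at most $\bar\kappa=2^{\gamma\eta}\varkappa$. A connector is \emph{stable} on an interval if it has no ring and no recovery mark there. The \emph{stars} of scale $k\ge2$ are
\[
\St_k=\{x\colon k\le k_x<2k\}.
\]
Their number is of order $Nk^{1-\tau}$ when this quantity is large. For large $N$ we have $p_{xy}\ge\beta k_x/N$ for every connector $y\ne x$.

\begin{lemma}\label{env}
There is $c_0>0$ such that for every $L$ there is $\eps>0$ with the following property. With high probability, for all $0\le s\le t\le (s+L)\wedge e^{\eps N}$, at least $c_0e^{-\bar\kappa(t-s)}N$ connectors have no ring in $[s,t+16]$ and no recovery mark in $[t-1,t+16]$.
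\end{lemma}

\begin{proof}
Enlarge the intervals to have integer endpoints. Each connector then qualifies independently with probability at least $e^{-\bar\kappa(t-s+18)-19}$. Apply a Chernoff bound and a union bound over the endpoints.
\end{proof}

From now on we condition on the rings and recovery marks of the connectors, assume that they have this property, and consider only times well below $e^{\eps N}$. In particular, at least $c_0N$ connectors are stable on any interval of length $16$.

\subsection{Direct spreading}

Put $\mu=1-2\eta$ if $\eta<\frac12$, $\mu=0$ if $\frac12\le\eta\le1$, and $\mu=1-\eta$ if $\eta>1$.

\begin{theorem}\label{direct}
If $\tau<2+\chi+\mu$, then the conclusions of Theorem~\ref{main}(b) hold.
\end{theorem}

The condition reads $\tau<\tau_{\rm inv}$ for the factor kernel, and $\eta<\frac12$ for the preferential attachment kernel.

Let $k$ be a large constant, $\St=\St_k$ and $h=1/(1+\varkappa(2k)^\eta)$. Then $c\le\kappa_xh\le1$ for $x\in\St$. For some $T\ge8$ we divide time into \emph{rounds} $R_i=[iT,(i+1)T)$. The \emph{private data} of a star are its rings, its recovery marks, the connectors in its samples, and the arrows between it and the connectors. Different stars have independent private data. We regard the initial edges from a star to the connectors as the sample of an update at time zero. A ring $s$ of $x$ is a \emph{shot} if $x$ has no ring and no recovery mark in $(s,s+3h]$.

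\begin{lemma}\label{fertile}
Let $\eps>0$ be small and $k$ large. There are $T\ge8$ and $m\ge k^{\eta+\mu-\eps}$ and, for each star $x$ and each ring $t\in R_{i-1}$ of $x$, an event $\Gamma(x,t)$ determined by the private data of $x$ from time $t$ on, such that:
\begin{itemize}
\item[(i)] given the earlier private data, $\Gamma(x,t)$ has probability at least $c_1>0$;
\item[(ii)] on $\Gamma(x,t)$ the private data specify $m$ shots in the first half of $R_i$, and if $x$ is infected and updates at time $t$, then it is infected and updates at each of these shots.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The case $\eta\ge\frac12$.} Take $T=8$, let $\Co_i$ be the set of connectors stable on $R_{i-1}\cup R_i$, and put $D=\lceil\beta c_0k/2\rceil$. We modify the construction without changing the law of the process. Add a Poisson process $\Pi_x$ of rate $\lambda D$, with uniform labels in $\{1,\dots,D\}$, to the private data of $x$. Whenever $x$ has at least $D$ neighbours in $\Co_i$ during $R_i$, the arrows to the first $D$ of them are generated by $\Pi_x$.

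Let $\Gamma(x,t)$ be the event that
\begin{itemize}
\item $x$ has no recovery mark in $[t,(i+1)T)$;
\item all samples of $x$ in this interval contain at least $D$ elements of $\Co_i$;
\item at least $m$ shots in the first half of $R_i$ are separated from the preceding ring by a point of $\Pi_x\cap R_i$.
\end{itemize}
The first condition has probability at least $e^{-16}$, and the second fails with probability at most $Ck^\eta e^{-ck}$. A ring is followed by a gap of length at least $3h$ and separated from its predecessor by $\Pi_x$ with probability of order $1\wedge(k/\kappa_x)$. These events are independent for rings that are not consecutive. By Chebyshev's inequality, the first half of $R_i$ contains $m=\lceil ck^{\eta\wedge1}\rceil$ such rings with probability tending to one as $k\to\infty$. This proves (i), and $\eta\wedge 1=\eta+\mu$.

On $\Gamma(x,t)$, a star that is infected and updates at $t$ stays infected and keeps at least $D$ neighbours in $\Co_i$. After each point of $\Pi_x\cap R_i$ it therefore has an infected neighbour in $\Co_i$, so it updates at its next ring. This proves (ii).

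\smallskip
\emph{The case $\eta<\frac12$.} Take $T=\lceil k^{1-2\eta-\eps/2}\rceil$, use Lemma~\ref{env} with $L=2T$, and write $\kappa=\kappa_x\ge\bar\kappa$. Let $t=t_0<t_1<\cdots$ enumerate the rings and recovery marks of $x$. Put $g_n=t_n-t_{n-1}$ and $\ell_n=(g_n\wedge1)/2$. Let $\rho_n$ be the last ring before $t_n$, and put $a_n=t_n-\rho_n$. Define $Y_n$ as the set of connectors $y$ in the sample at $\rho_n$ such that
\begin{itemize}
\item $y$ has no ring in $[\rho_n,t_n+1]$ and no recovery mark in $[t_n-1,t_n+1]$;
\item there is an arrow from $x$ to $y$ in $(t_n-\ell_n,t_n)$.
\end{itemize}
Call $n$ \emph{safe} if either $t_n$ is a ring and $Y_n\ne\emptyset$, or $t_n$ is a recovery mark and some $y\in Y_n$ sends an arrow to $x$ in $(t_n,t_n+\ell_{n+1})$.

Suppose that $x$ is infected and updates at $t$, and that all $n\ge1$ with $t_n\le t+2T$ are safe. By induction, $x$ is infected throughout $[t_n-\ell_n,t_n)$ for these $n$ and updates at every ring. Indeed, the elements of $Y_n$ are then infected neighbours of $x$ just before $t_n$. They make $x$ update if $t_n$ is a ring. Otherwise one of them reinfects $x$ before $t_n+\ell_{n+1}\le t_{n+1}-\ell_{n+1}$.

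Given the rings and recovery marks of $x$, Lemma~\ref{env} bounds the probability that such an $n$ is not safe by
\[
\exp(-cke^{-\kappa a_n}\ell_n)\ \text{ for a ring},\qquad \exp(-cke^{-\kappa a_n}\ell_n\ell_{n+1})\ \text{ for a recovery mark}.
\]
We use $e^{-v}\le v^{-b}$ with $b=1-\eps/4$. The gaps $g_n$ are independent exponentials of rate $1+\kappa$, and each $t_n$ is independently a recovery mark with probability $1/(1+\kappa)$. The variable $a_n-g_n$ is the sum of the gaps ending in the run of recovery marks just before $t_n$. Hence
\[
\E e^{b\kappa(a_n-g_n)}\le\sum_{j\ge0}(1+(1-b)\kappa)^{-j}\le C,\qquad \E\big[e^{b\kappa g_n}\ell_n^{-b}\big]\le C\kappa^b .
\]
So $n$ is unsafe with probability at most $Ck^{-b}(\kappa^b+\kappa^{2b-1})$. With probability tending to one there are at most $3(1+\kappa)T$ relevant indices. The probability that one of the first $3(1+\kappa)T$ indices is relevant and unsafe is at most $CTk^{2\eta-b}\le Ck^{-\eps/4}$.

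By the law of large numbers, the first half of $R_i$ contains $m=\lceil c\kappa T\rceil$ shots with probability tending to one. Let $\Gamma(x,t)$ be the event that this happens and that all relevant indices are safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{direct}]
For $l\ge0$ let $Z_l$ be the set of stars $z$ whose first ring $t$ after time $lh$ lies in $((l+2)h,(l+3)h]$, which have no recovery mark in $(lh,t]$, and for which $\Gamma(z,t)$ occurs. Stars belong to $Z_l$ independently with probability at least some $2c_2>0$. So, with high probability, $|Z_l|\ge c_2|\St|$ for all $l\le e^{\eps'N}$, where $\eps'>0$ depends on $k$. Condition on private data with this property. The arrows between stars, and the stars in the samples of stars, remain independent.

We construct sets $A_i$ of stars $x$ that are infected and update at a ring $t\in R_{i-1}$ for which $\Gamma(x,t)$ occurs. Let $A_1$ consist of the initially infected stars $x$ for which $\Gamma(x,0)$ occurs. Given $A_i$, consider $x\in A_i$, one of its $m$ shots $s\in[lh,(l+1)h)$, and $z\in Z_l\setminus\{x\}$. The \emph{trial} $(x,s,z)$ succeeds if $z$ is in the sample at $s$ and there is an arrow from $x$ to $z$ in $(s,s+h)$. In that case $z$ is infected and adjacent to the infected vertex $x$ at its next ring, which lies in $R_i$. So $z$ updates at this ring. Let $A_{i+1}$ be the set of stars $z$ with a successful trial.

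The trials are independent of each other and of earlier rounds. Each succeeds with probability at least $q=ck^{1+\chi}h/N$. There are at least $\frac34c_2|\St|\,m|A_i|$ trials, and each $z$ takes part in at most $m|A_i|$ of them. Hence at least $c_2|\St|/2$ stars take part in at least $c_2m|A_i|/4$ trials each. It follows that $|A_{i+1}|$ dominates a binomial variable with mean at least $c\,(\Lambda|A_i|\wedge|\St|)$, where
\[
\Lambda=qm|\St|\ge ck^{2+\chi+\mu-\tau-\eps}.
\]
Choose $\eps$ small and then $k$ large, so that $\Lambda$ is large. For some $c_3>0$, a Chernoff bound gives
\[
\P\big(|A_{i+1}|<2|A_i|\wedge c_3|\St|\ \big|\ A_i\big)\le\exp\big(-c\,(\Lambda|A_i|\wedge|\St|)\big).
\]
If $A_1\ne\emptyset$, then with probability at least $\frac12-o(1)$ the size of $A_i$ doubles until it reaches $c_3|\St|$, and stays above this level for exponentially many rounds. If $|A_1|\to\infty$, this happens with high probability. Under $\P_1$ the event $A_1\neq\emptyset$ has probability bounded away from zero. Under $\P_N$ we have $|A_1|\ge c_1|\St|/2$ with high probability.
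\end{proof}

\subsection{Collective spreading}

\begin{theorem}\label{collective}
Let $\tau<3$, $\eta\ge\frac12$ and $1-\gamma<\alpha\le1$, and put $n=\lceil N^\alpha\rceil$. For both kernels and every $\lambda>0$ there is $\eps'>0$ with $\P_n(\Tex\ge e^{\eps'N})\to1$.
\end{theorem}

Note that $1-\gamma=\alpha_+$. Fix $\eps\in(0,\frac18)$ with
\begin{equation}\label{eps}
(1-\eps)^2>\tau-2+\eps .
\end{equation}
At time $t$, let $J$ be the set of infected connectors that are stable on $[t,t+1]$, and let $B$ be the set of stars in $\St_k$ adjacent to $J$. We call the process \emph{$k$-primed} at time $t$ if
\[
|J|\ge Nk^{\eps-1}\qquad\text{and}\qquad|B|\ge Nk^{1-\tau-\eps}.
\]

\begin{lemma}\label{step}
There is $k_0$ with the following property. Suppose the process is $k$-primed at a stopping time $t$, where $k_0\le k\le N^\gamma$, and put $k'=k^{1-\eps/2}\vee k_0$. Then, with conditional probability at least
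\[
1-e^{-|B|/72}-4e^{-c|\St_{k'}|},
\]
the process is $k'$-primed at time $t+1$, and the new set $B$ contains half of $\St_{k'}$.
\end{lemma}

\begin{proof}
Put $L=\lceil k^{2\eps}\rceil$ and cut $[t,t+1]$ into $6L$ equal cells. Call a star in $\St_k\cup\St_{k'}$ \emph{regular} if it has a ring in every cell, and each of its samples in $[t,t+1]$ contains at least $k^{\eps/3}$ elements of $J$. Its rings have rate between $\varkappa k^{\eta(1-\eps/2)}$ and $Ck^\eta$, where $\eta(1-\eps/2)>2\eps$. Each sample contains on average at least $\beta k^{\eps/2}$ elements of $J$. So stars are regular independently, with probability tending to one as $k\to\infty$.

A regular star that updates once in $[t,t+1]$ stays alert and updates at all its later rings in this interval. A star in $B$ updates at its first ring.

\emph{The stars in $B$ become infected.} Call $x\in B$ \emph{good} if it is regular, has no recovery mark in $[t,t+1]$, and receives an arrow in $(t+\frac16,t+\frac13)$ from an element of $J$ in its current sample. These events are independent and have probability at least $\frac13$ for large $k$. By Hoeffding's inequality, the set $G$ of good stars satisfies $|G|\ge|B|/4$ except with probability $e^{-|B|/72}$. Good stars are infected throughout $[t+\frac13,t+1]$. Condition on the variables that determine $G$ and regularity, and assume $|G|\ge|B|/4$.

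\emph{They infect connectors.} Let $y\notin J$ be a connector stable on $[t,t+2]$. It becomes infected if, during the middle third of $[t,t+1]$, a good star sends an arrow to $y$ while $y$ is in its current sample. Summing over the intervals between rings, this has probability at least $1-e^{-c|G|k/N}\ge ck^{2-\tau-\eps}$, independently for different $y$. Let $J'$ be the set of connectors that are stable on $[t,t+2]$ and infected at time $t+\frac23$. By a Chernoff bound and \eqref{eps},
\[
|J'|\ge cNk^{2-\tau-\eps}\ge N(k')^{\eps-1},
\]
except with probability $\exp(-cNk^{2-\tau-\eps})\le e^{-c|\St_{k'}|}$.

\emph{They alert the stars of the next scale.} Let $z\in\St_{k'}\setminus B$ be regular, and group the cells of the middle third into $L$ consecutive pairs. For each pair, let $s$ be the first ring of $z$ in its second cell. For each $x\in G$ the last ring of $x$ before $s$ lies in the same pair of cells. If the sample of this ring contains $z$, then $z$ updates between this ring and time $s$, inclusive. These $L|G|$ events are independent, also for different $z$. For both kernels
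\[
\sum_{x\in G}p_{xz}\ge1\wedge\frac{\beta|G|\,k\,(k')^{\tau-2}}N\ge ck^{-3\eps/2}.
\]
So $z$ updates in the middle third except with probability $\exp(-ck^{\eps/2})$.

\emph{These stars meet $J'$.} Condition now only on the process up to time $t+\frac23$. Independently for each $z\in\St_{k'}$, the probability that $z$ has a ring in the last third and that its last sample before $t+1$ misses $J'$ is at most $\exp(-\beta (k')^\eps)$.

A star in $\St_{k'}$ is therefore adjacent to $J'$ at time $t+1$ unless it is irregular or fails in one of the last two steps. If $k_0$ is large, each of these three exceptions affects at most $|\St_{k'}|/6$ stars, except with probability $e^{-c|\St_{k'}|}$. Finally, $|\St_{k'}|/2\ge N(k')^{1-\tau-\eps}$.
\end{proof}

Iterating the lemma, we reach the scale $k_0$ after $O(\log\log N)$ steps. Every step after the first fails with probability at most $5\exp(-cN^{\eps/2})$. At the scale $k_0$ every further step fails with probability at most $5e^{-c'N}$, with $c'$ depending on $k_0$. Hence there is $\eps'>0$ such that, given that the process is $k$-primed at a bounded stopping time for some $k\in[k_0,N^\gamma]$,
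\begin{equation}\label{primed}
\P(\Tex\ge e^{\eps'N})\ge1-e^{-|B|/72}-o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{collective}]
Choose $\gamma'<\gamma$ and $\eps$ such that $1-\gamma'(1-\eps)<\alpha$, and put $k=N^{\gamma'}$. At time zero we have $|J|\ge cn\ge Nk^{\eps-1}$ with high probability. Each star in $\St_k$ is then adjacent to $J$ independently with probability at least $1-\exp(-\beta k^\eps)$. So $|B|\ge|\St_k|/2\to\infty$ with high probability, and \eqref{primed} applies.
\end{proof}

\subsection{Indirect spreading}

\begin{theorem}\label{ladder}
Let $\eta\ge\frac12$ and $\tau<3-\eta$. For every $\lambda>0$ there is $\eps'>0$ such that $\liminf_N\P_1(\Tex\ge e^{\eps'N})>0$.
\end{theorem}

\begin{proof}
Take $\eps$ as in \eqref{eps} and so small that $1-\eps>(1+\eps)(\tau-2+\eta)$. Put $K=N^{1/(\tau-1+\eps)}$. Let $\sigma(k)$ be the first time a vertex of weight at least $k$ is infected, and let $\zeta$ be the first time by which $c_0N/2$ connectors have been infected. Lemma~\ref{dom} below, whose proof does not use this section, shows that a connector $y$ becomes infected for the first time at rate at most $\lambda d_y\le C$. So $\P_1(\zeta\le\delta)\le C\delta$, also given the initial vertex. Fix a small $\delta>0$.

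A pair of vertices that have never been infected has no influence on the process. Hence, when a vertex is first infected, its edges to the vertices never infected before are independent and have their original probabilities.

\emph{A newly infected star infects many connectors.} Let $k$ be large, suppose $t=\sigma(k)<\zeta\wedge\delta$, and let $x$ be the vertex infected at time $t$. Let $D$ be the set of connectors that are stable on $[0,3]$ and not infected before $t$, so that $|D|\ge c_0N/2$. Except with probability $Ck_x^\eta e^{-ck_x}$, the neighbourhood of $x$ at time $t$ and all its samples in $[t,t+1]$ contain at least $c_4k_x$ elements of $D$, for some $c_4>0$. Then $x$ has that many neighbours in $D$ throughout $[t,t+1]$.

While $x$ is infected and fewer than $c_4k_x/2$ elements of $D$ are infected, further ones are infected at rate at least $\lambda c_4k_x/2$. So for $\theta\le\frac12$, outside an event of probability $Ck_x^\eta e^{-ck_x}+e^{-c\theta k_x}$,
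\begin{equation}\label{hub}
\text{$x$ recovers by time $t+\theta$, or at least $c\theta k_x$ elements of $D$ are infected by then.}
\end{equation}

\emph{These infect a larger star.} Let $k\le K$, $j=k^{1+\eps}\wedge K$ and $\theta=k^{-\eps}$. We claim that $\sigma(j)\le t+2\theta$, except with probability $2\theta+o(1/\log N)$. We may assume $k_x<j$.

Put $h=1/(\varkappa(2j)^\eta)\le\theta$ and condition on the rings of $\St_j$ in $[t,t+2]$. Since $|\St_j|\ge cK^\eps$, except with probability $o(1/\log N)$ every subinterval of length $h$ is free of rings for at least $c|\St_j|$ of these stars.

Suppose $y\in D$ is first infected at a time $s<\sigma(j)$ with $s\le t+1$. Say that $y$ \emph{succeeds} if it is adjacent to some $z\in\St_j$ without rings in $[s,s+h]$ and sends an arrow to $z$ in this interval. Success implies $\sigma(j)\le s+h$. Different connectors use different pairs, so given the past and the earlier outcomes, $y$ succeeds with probability at least
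\[
c\,|\St_j|\,\frac jN\,h\ge cj^{2-\tau-\eta}.
\]
The probability that $c\theta k$ connectors all fail is thus at most $\exp(-ck^{1-\eps}j^{2-\tau-\eta})\le\exp(-k^c)$. With \eqref{hub} this proves the claim.

Apply the claim along $k_{i+1}=k_i^{1+\eps}\wedge K$, with $k_1$ a constant so large that $2\sum_ik_i^{-\eps}<\delta$. With probability bounded away from zero the initial vertex has weight at least $k_1$. Given this, $\sigma(K)<\zeta\wedge\delta$ with probability at least $1-C\delta-o(1)\ge\frac12$.

\emph{The process becomes primed.} Let $t=\sigma(K)<\zeta\wedge\delta$, with $x$ and $D$ as above and $k=k_x\ge K$. With probability $e^{-1}$, the vertex $x$ has no recovery mark in $[t,t+1]$. Then, by \eqref{hub}, with high probability the set $J_0$ of elements of $D$ infected at time $t+\frac12$ has size at least $ck$. By \eqref{eps} we have $\tau-1+\eps<2-\eps$, so $ck\ge Nk^{\eps-1}$.

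With high probability all samples of $x$ in $(t+\frac12,t+1]$ meet $J_0$, and $x$ sends an arrow to a neighbour in $D$ during this interval. Whether or not it updates, $x$ then has an infected neighbour in $D$ at time $t+1$. Since $Nk^{1-\tau-\eps}\le1$, the process is $k$-primed at that time. Now \eqref{primed} with $|B|\ge1$ completes the proof.
\end{proof}

\section{Upper bounds}

In this section the initial set $A=I_0$ is deterministic, and constants do not depend on $A$, $N$ or $\lambda$.

\subsection{Upper bound by occupation times}

Let $\F_t$ be generated by the recoveries, updates and infections up to time $t$, each infection being recorded with the vertex that caused it. The updates of $x$ and $y$ divide time into \emph{epochs} of the pair $\{x,y\}$. The pair is \emph{revealed} if its edge has carried an infection, from an infected to a healthy vertex, in the current epoch. An infection along an unrevealed pair is called \emph{fresh}. The first infection of a vertex outside $A$ is always fresh.

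\begin{lemma}\label{dom}
Let $t$ be a fixed time or the time of a recorded event. If $\{x,y\}$ is unrevealed at time $t$, then its edge is present with conditional probability at most $p_{xy}$ given $\F_t$.
\end{lemma}

\begin{proof}
There is one Bernoulli variable for each pair and each epoch, and a priori these are independent. As a function of these variables, the likelihood of the recorded history is proportional to the product of three factors:
\begin{itemize}
\item the indicator that every recorded infection used an edge that was present;
\item the indicator that every recorded update was made by an alert vertex;
\item $\exp\big(-\int_0^t\big[\lambda\,\#\{\text{edges between $I_s$ and its complement}\}+\sum_{z\text{ alert}}\kappa_z\big]\,ds\big)$.
\end{itemize}
Consider the variable of the current epoch of $\{x,y\}$. It does not enter the first factor, because the pair is unrevealed. It does not enter the second, because it affects only whether $x$ and $y$ are alert, and neither has updated since the epoch began. The third factor is non-increasing in it. So even given all other variables, it equals one with probability at most $p_{xy}$.
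\end{proof}

Let $\lambda\le1$ and let $\sigma$ be a bounded $(\F_t)$-stopping time. Write $F_x$ for the expected number of fresh infections of $x$ up to time $\sigma$, and put
\[
u_x=\E\int_0^\sigma\one_{\{x\in I_t\}}\,dt,\qquad G_x=\one_A(x)+F_x,\qquad T_x=1+\lambda^2k_x^{1-2\eta}.
\]
Note that $u_x$ is also the expected number of recoveries of $x$ up to time $\sigma$. By Lemma~\ref{dom},
\begin{equation}\label{fresh}
F_x\le\lambda\sum_yp_{xy}u_y ,
\end{equation}
and the expected number of edges at $x$ that become revealed by time $\sigma$ is at most $F_x+\lambda d_xu_x$.

\begin{lemma}\label{local}
For every vertex $x$ we have $u_x\le C\,T_x\,G_x$.
\end{lemma}

\begin{proof}
Let $n_x(t)$ be the number of revealed edges at $x$. When an edge $\{x,y\}$ becomes revealed, both endpoints are infected. Until $y$ recovers or the epoch ends, $x$ is alert. So this period has expected length at most $1/\kappa_x$, and it ends with the recovery of $y$ with probability at most $1/\kappa_x$. In the rest of the epoch, $y$ is alert whenever $x$ is infected. The expected time for which $x$ is infected there is at most $1/\kappa_y\le1/\varkappa$. Summing over the revealed edges gives
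\begin{equation}\label{nx}
\E\int_0^\sigma n_x(t)\one_{\{x\in I_t\}}\,dt\le\frac C{\kappa_x}\,(F_x+\lambda d_xu_x).
\end{equation}

Call a recovery of $x$ \emph{final} if the next infection of $x$, if there is one, is fresh. Suppose $x$ recovers with $n$ revealed edges. While $x$ is healthy this number does not increase. When $x$ is alert, it is infected along revealed edges at rate at most $\lambda n$, and it updates at rate $\kappa_x$, which removes them all. When it is not alert, neither can happen. So the recovery is final with probability at least $\kappa_x/(\kappa_x+\lambda n)$.

The expected number of final recoveries up to time $\sigma$ is at most $G_x$. Hence, by the Cauchy--Schwarz inequality and \eqref{nx},
\begin{align*}
u_x^2&\le\E\int_0^\sigma\frac{\kappa_x\one_{\{x\in I_t\}}}{\kappa_x+\lambda n_x(t)}\,dt\;\cdot\;\E\int_0^\sigma\Big(1+\frac{\lambda n_x(t)}{\kappa_x}\Big)\one_{\{x\in I_t\}}\,dt\\
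&\le G_x\Big(u_x+\frac{C\lambda}{\kappa_x^2}(F_x+\lambda d_xu_x)\Big)\le CG_x\,(T_xu_x+G_x).
\end{align*}
Since $T_x\ge1$, solving this quadratic inequality gives the claim.
\end{proof}

\begin{theorem}\label{upper}
Suppose that numbers $s_x\ge1$ satisfy $\sum_yp_{xy}T_ys_y\le Cs_x$ for all $x$, $N$ and $\lambda\le1$. Then, for all sufficiently small $\lambda$,
\[
\E\int_0^\infty|I_t|\,dt\le C'\sum_{x\in A}T_xs_x .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{local} and \eqref{fresh},
\[
\sum_xs_xu_x\le C\sum_{x\in A}T_xs_x+C\lambda\sum_yu_y\sum_xp_{xy}T_xs_x\le C\sum_{x\in A}T_xs_x+C\lambda\sum_ys_yu_y .
\]
For small $\lambda$ absorb the last term into the left side. Then take $\sigma$ deterministic and let it tend to infinity.
\end{proof}

The left side in Theorem~\ref{upper} is at least $\E\Tex$. It also equals the expected total number of infections, including the initial ones. To obtain Theorem~\ref{main}(a) it thus suffices to find admissible $s_x$ with $\sum_xT_xs_x\le CN$.

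\subsection*{Application of Theorem~\ref{upper} to the factor kernel}
Take $s_x=k_x$. Then
\[
\sum_yp_{xy}T_ys_y\le\frac{\beta k_x}N\sum_y\big(k_y^2+k_y^{3-2\eta}\big).
\]
By \eqref{sums} the last sum is at most $CN$ if $\tau>3\vee(4-2\eta)$. It also dominates $\sum_yT_ys_y$.

\subsection*{Application of Theorem~\ref{upper} to the preferential attachment kernel}
Let $\eta\ge\frac12$ and $\tau>3$, so that $T_x\le2$. Take $s_x=k_x^\nu$ with $1<\nu<\tau-2$. By \eqref{sums}, $\sum_xs_x\le CN$ and
\begin{equation}\label{pa}
\sum_yp_{xy}k_y^\nu\le\frac{\beta k_x}N\sum_{y\colon k_y\le k_x}k_y^{\tau-2+\nu}+\frac{\beta k_x^{\tau-2}}N\sum_{y\colon k_y>k_x}k_y^{1+\nu}\le Ck_x^\nu .
\end{equation}

\subsection{Upper bound with damped transmissions}

The bound \eqref{fresh} ignores that a vertex which has fled does not come back. We now use this.

\begin{theorem}\label{damped}
Let $\tau<3$, $\eta\ge\frac12$ and $\nu\ge1$, and put $r_x=k_x^{\eta\wedge1}$. Suppose that
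\begin{equation}\label{cond}
\sum_yp_{xy}\,k_y^\nu\,\big(1\wedge r_xk_y^{-\eta}\big)\le Ck_x^\nu\qquad\text{for all $x$ and $N$.}
\end{equation}
Let $\sigma_*$ be the first time at which $S_t=\sum_{x\in I_t}k_x^\nu$ exceeds $S_*=N^{1-\gamma}/(4\beta)$. Then, for all sufficiently small $\lambda$,
\[
\P(\sigma_*<\infty)\le2S_0/S_* .
\]
Moreover, $\sigma_*\wedge\Tex$ and the number of infections up to time $\sigma_*$ have expectation at most $C'S_0$.
\end{theorem}

\begin{proof}
We may assume $S_0\le S_*$. Take $\sigma=\sigma_*\wedge t_0$ for a fixed $t_0$. Since $\tau<3$, both kernels satisfy $p_{xy}\le\beta k_xk_y/N$. Therefore
\begin{equation}\label{quarter}
\sum_{x\in I_t}p_{xy}\le\frac{\beta k_yS_*}N\le\frac14\qquad\text{for all $y$ and all $t<\sigma$.}
\end{equation}
Since $\eta\ge\frac12$, Lemma~\ref{local} gives $u_x\le CG_x$. An infection that is not fresh is preceded by a recovery. So the expected number of infections of $x$ up to time $\sigma$, including an initial one, is at most $G_x+u_x\le CG_x$.

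An \emph{activation} of $x$ is an infection of $x$, including an initial one, or an update of $x$ while it is infected. Let $H_x$ be the expected number of activations of $x$ before $\sigma$.

\smallskip
\emph{Step 1: activations.} We show that
\begin{equation}\label{act}
\sum_xk_x^\nu H_x/r_x\le C\sum_xk_x^\nu G_x .
\end{equation}
For $\eta\le1$ this follows from $H_x\le CG_x+\kappa_xu_x$. Let $\eta>1$, so that $r_x=k_x$. The expected number of updates of $x$ that remove a revealed edge is at most $F_x+\lambda d_xu_x\le Ck_xG_x$.

Any other update of the infected vertex $x$ ends an epoch of some pair $\{x,z\}$ in which the edge is present and in which, at some time, both vertices are infected and the pair is unrevealed. The first such time in the epoch is an activation of $x$ or of $z$. At that time the edge is present with conditional probability at most $p_{xz}$, by Lemma~\ref{dom}. Let $H_{z,x}$ be the expected number of activations of $z$ before $\sigma$ at which $x$ is infected. With \eqref{quarter} we get
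\[
H_x\le Ck_xG_x+\frac14H_x+\frac{\beta k_x}N\sum_zk_zH_{z,x}.
\]
Multiply by $k_x^{\nu-1}$ and sum over $x$. We have $\sum_xk_x^\nu H_{z,x}\le S_*H_z$ and $\beta k_zS_*/N\le\frac14\le\frac14k_z^{\nu-1}$. So the last two terms together contribute at most half of the left side, and \eqref{act} follows.

\smallskip
\emph{Step 2: fresh infections.} Say that $y$ is \emph{exposed} to $x$ when $x$ is infected, $y$ is healthy and the pair is unrevealed. Let $\Phi_{xy}$ be the expected time before $\sigma$ during which $y$ is exposed to $x$ and the edge is present. Put $\Phi_y=\sum_x\Phi_{xy}$, so that $F_y=\lambda\Phi_y$. Lemma~\ref{dom} gives $\Phi_{xy}\le p_{xy}u_x$.

For a second bound, consider the first time in an epoch at which $y$ is exposed to $x$. This is an activation of $x$, or a recovery of $y$, or an update of the healthy vertex $y$. At this time the edge is present with conditional probability at most $p_{xy}$. If it is present, then $y$ is alert whenever it is exposed to $x$, so the epoch contributes an expected time of at most $1/\kappa_y$.

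Let $V_y$ be the expected number of updates of $y$ before $\sigma$ at which $y$ is healthy. By \eqref{quarter}, each recovery or update of $y$ starts exposures with total probability weight at most $\frac14$. Combining the two bounds gives
\[
\Phi_y\le\sum_xp_{xy}\Big(u_x\wedge\frac{H_x}{\kappa_y}\Big)+\frac{u_y+V_y}{4\kappa_y}.
\]
After each recovery, at most one update of the healthy vertex $y$ removes a revealed edge. Every other such update requires an unrevealed edge to an infected vertex. Hence $V_y\le u_y+\kappa_y\Phi_y$. Substituting this and absorbing $\Phi_y/4$, we obtain
\[
F_y\le C\lambda\sum_xp_{xy}\Big(u_x+\frac{H_x}{r_x}\Big)\big(1\wedge r_xk_y^{-\eta}\big)+C\lambda u_y .
\]

\emph{Step 3: conclusion.} Multiply by $k_y^\nu$ and sum over $y$. By \eqref{cond} and \eqref{act},
\[
\sum_yk_y^\nu G_y\le S_0+C\lambda\sum_xk_x^\nu G_x .
\]
So $\sum_yk_y^\nu G_y\le2S_0$ for small $\lambda$. The probability that $y$ has been infected by time $\sigma$ is at most $G_y$, whence $S_*\P(\sigma_*\le t_0)\le2S_0$. The expected number of infections up to $\sigma$ and $\E[\sigma\wedge\Tex]\le\sum_xu_x$ are at most $C\sum_xG_x\le CS_0$. Finally let $t_0\to\infty$.
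\end{proof}

Under $\P_n$ and for $\nu'<\tau-1$, the sum $\sum_{x\in I_0}k_x^{\nu'}$ has expectation at most $Cn$ by \eqref{sums}. For $\nu\ge\nu'>0$ we have $S_0\le(\sum_{x\in I_0}k_x^{\nu'})^{\nu/\nu'}$. Hence $S_0$ is tight for $n=1$, and $S_0=o(N^{1-\gamma})$ in probability for $n=\lceil N^\alpha\rceil$ whenever
\[
\alpha<\frac{\tau-2}{(\tau-1)\vee\nu}.
\]
To complete the proof of Theorem~\ref{main}(c)(i), it remains to verify \eqref{cond} with a value of $\nu$ for which this bound equals $\alpha_-$.

\subsection*{Application of Theorem~\ref{damped} to the factor kernel}
Here $\eta>1$ and $4-\eta<\tau<3$, so that $r_x=k_x$. Put
\[
\nu=\frac{\eta+2-\tau}{\eta-1}>1 .
\]
The condition $\tau>4-\eta$ is equivalent to $\nu<\tau-2+\eta$. We split the sum in \eqref{cond} at the weight $j=k_x^{1/\eta}$. By \eqref{sums} it is at most
\[
\frac{\beta k_x}N\sum_{y\colon k_y\le j}k_y^{1+\nu}+\frac{\beta k_x^2}N\sum_{y\colon k_y>j}k_y^{1+\nu-\eta}\le Ck_x\,j^{\nu+2-\tau}=Ck_x^\nu .
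\]

\subsection*{Application of Theorem~\ref{damped} to the preferential attachment kernel}
Here $\eta\ge\frac12$ and $3-\eta<\tau<3$, so we can choose $1<\nu<(\tau-1)\wedge(\tau-2+\eta)$. The vertices with $k_y\le k_x$ contribute at most $Ck_x^\nu$ to \eqref{cond}, as in \eqref{pa}. Since $r_x\le k_x^\eta$, the others contribute at most
\[
\frac{\beta k_x^{\tau-2+\eta}}N\sum_{y\colon k_y>k_x}k_y^{1+\nu-\eta}\le Ck_x^\nu .
\]
This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}
\scriptsize

\bibitem{AF} Amini H and Fountoulakis N (2014) Bootstrap percolation in power-law random graphs. {\it J. Stat. Phys.} {\bf 155}, 72--92.

\bibitem{BB} Ball F and Britton T (2022) Epidemics on networks with preventive rewiring. {\it Random Struct. Alg.} {\bf 61}, 250--297.

\bibitem{BBCS} Berger N, Borgs C, Chayes JT and Saberi A (2005) On the spread of viruses on the internet. {\it Proc. 16th Symposium on Discrete Algorithms}, 301--310.

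\bibitem{CD} Chatterjee S and Durrett R (2009) Contact processes on random graphs with power law degree distributions have critical value 0. {\it Ann. Probab.} {\bf 37}, 2332--2356.

\bibitem{CSW} Chatterjee S, Sivakoff D and Wascher M (2018) The effect of avoiding known infected neighbors on the persistence of a recurring infection process. arXiv:1811.00627.

\bibitem{DY} Durrett R and Yao D (2022) Susceptible--infected epidemics on evolving graphs. {\it Electron. J. Probab.} {\bf 27}. arXiv:2003.08534.

\bibitem{FMO} Fernley J, M\"orters P and Ortgiese M (2023) The contact process on a graph adapting to the infection. arXiv:2312.06251.

\bibitem{GDB} Gross T, D'Lima CJD and Blasius B (2006) Epidemic dynamics on an adaptive network. {\it Phys. Rev. Lett.} {\bf 96}, 208701.

\bibitem{JLM19} Jacob E, Linker A and M\"orters P (2019) Metastability of the contact process on fast evolving scale-free networks. {\it Ann. Appl. Probab.} {\bf 29}, 2654--2699.

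\bibitem{JLM22} Jacob E, Linker A and M\"orters P (2022) The contact process on dynamical scale-free networks. arXiv:2206.01073.

\bibitem{JLM24} Jacob E, Linker A and M\"orters P (2024) Metastability of the contact process on slowly evolving scale-free networks. arXiv:2407.04654.

\bibitem{JM} Jacob E and M\"orters P (2017) The contact process on scale-free networks evolving by vertex updating. {\it R. Soc. Open Sci.} {\bf 4}, 170081.

\bibitem{NR} Norros I and Reittu H (2006) On a conditionally Poissonian graph process. {\it Adv. Appl. Probab.} {\bf 38}, 59--75.

\bibitem{ZR} Zanette DH and Risau Gusm\'an S (2007) Infection spreading in a population with evolving contacts. arXiv:0711.0874.

\end{thebibliography}
\end{document}
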